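# Intermittency in the Order of Finite Bernoulli Convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shrayer observed numerically that lexicographically adjacent binary words separate exponentially in the order of their $\beta$-expansions, and that the crossings of these expansions accumulate at special values of $\beta$. We determine the rate of separation for every $\beta$, and we find the exact exponent of its intermittency in $\beta$. After division by $(2/\beta)^N$, the typical order distance has bounded $q$-th moment on a compact parameter interval if and only if $q(1-d)<1$, where $d$ is the least dimension of a Bernoulli convolution on that interval. On intervals containing the tribonacci number the critical exponent is $51.04\ldots$. The same threshold governs the exponential integrability of the entropy of the density. The main step is a finite-scale theorem: the parameters at which entropy is still being lost at scale $r$ are covered by $r^{-o(1)}$ intervals of length $r$. We also count the crossings near every $\beta$, up to constant factors.

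## 1 Introduction

Let $\beta\in(1,2)$ and $\lambda=1/\beta$. The Bernoulli convolution $\nu_\lambda$ is the law of
$$X_\lambda=\sum_{k\ge0}\epsilon_k\lambda^k,$$
where the digits $\epsilon_k\in\{0,1\}$ are independent and fair. Its finite version is carried by the $2^N$ sums $\pi_\beta(\epsilon)=\sum_{k<N}\epsilon_k\beta^{-k}$.

Number the words of length $N$ lexicographically, and write $\pi_\beta^n$ for the value of word $n$. The *rank* of word $n$ is $\#\{m:\pi_\beta^m<\pi_\beta^n\}$. Let $\Gamma_n$ be the absolute difference between the ranks of words $n$ and $n+1$. This is $2^N$ times the order distance of Shrayer [1], and it equals $1$ at $\beta=2$. The computations in [1], with $N\le16$, suggest that it grows exponentially as $\beta$ decreases.

Adjacent words have the form $u01^\ell$ and $u10^\ell$, and we call $\ell$ the *carry*. Their values differ by $\beta^{1-N}K_\ell(\beta)$, where
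$$K_\ell(\beta)=\beta^\ell-\beta^{\ell-1}-\dots-1,\qquad K_0=1.$$
Fix $\ell$, and let $\mathbb E_n$ denote the average over pairs with this carry. Define the normalized typical distance by
$$A_N(\beta)=(\beta/2)^N\exp(\mathbb E_n\log\Gamma_n).$$
For a compact interval $B\subset(1,2)$ of positive length, put
$$\kappa(\beta)=1-\dim\nu_{1/\beta},\qquad \kappa_B=\max_{\beta\in B}\kappa(\beta).$$

**Theorem 1.** Suppose that $K_\ell$ has no zero on $B$. (This is automatic for $\ell=0,1$, which account for three quarters of all pairs.)

(a) For every $\beta\in B$, we have $A_N(\beta)\ge c$ and $N^{-1}\log A_N(\beta)\to\kappa(\beta)\log\beta$. Uniformly on $B$,
$$\mathbb E_n\big|\log\Gamma_n-N\log(2/\beta)-\log A_N(\beta)\big|\le C\sqrt N .$$

(b) If $\kappa_B>0$, then as $t\to\infty$,
$$c\,t^{-1/\kappa_B}\le \big|\{\beta\in B:\sup_N A_N(\beta)>t\}\big|\le t^{-1/\kappa_B+o(1)}.$$
If $\kappa_B=0$, this measure decays faster than every power of $t$.

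(c) For $q>0$, the moments $\int_BA_N^q\,d\beta$ are bounded in $N$ if and only if $q\kappa_B<1$. For all $q>0$,
$$\lim_{N\to\infty}\frac1N\log\int_BA_N^q\,d\beta=\max_{\beta\in B}\,\big(q\kappa(\beta)-1\big)_+\log\beta .$$

There is a counterpart for the infinite convolution. Write $h_\lambda$ for the density of $\nu_\lambda$, which exists for almost every $\lambda$ [2].

**Theorem 2.** For every compact interval $B\subset(1,2)$ of positive length and every $q>0$,
$$\int_B\exp\Big(q\int h_{1/\beta}\log h_{1/\beta}\,dx\Big)d\beta<\infty\quad\Longleftrightarrow\quad q\kappa_B<1 .$$

Feng and Feng [3] proved that $\dim\nu_{1/\beta}\ge0.9804085$ for all $\beta\in(1,2)$. They also record the value $0.98040931953\pm10^{-11}$ at the tribonacci number $1.83928\ldots$. If $B$ contains that number, the critical exponent therefore satisfies
$$51.04<1/\kappa_B<51.05 .$$

Throughout, logarithms are natural. The positive constants $c,C$ and the $O(1)$ terms depend only on the parameter interval and on $\ell$.

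## 2 Motivation

In turbulence, intermittency appears as anomalous growth of high moments, caused by rare intense events. Theorem 1(c) exhibits this behavior in the variable $\beta$. Low moments see only the generic rate $2/\beta$. High moments are dominated by windows of width $\beta^{-N}$ around parameters where the dimension drops. The difficulty is to show that no other parameters contribute more.

To formulate this, we observe $X_\lambda$ through Gaussian noise, as Breuillard and Varjú did in [4]. Let $Z$ be an independent standard Gaussian, and put
$$Y_s=X_\lambda+e^{-s}Z,\qquad D_\lambda(s)=\mathbb E\log f_s(Y_s),$$
where $f_s$ is the density of $Y_s$. Adding noise increases differential entropy, so $D_\lambda$ is nondecreasing. When the density exists, $D_\lambda(\infty)=\int h_\lambda\log h_\lambda$, by Jensen's inequality and lower semicontinuity.

Write $H$ for Shannon entropy and $I$ for mutual information. For $V=\lfloor e^sX_\lambda\rfloor$, both $H(V\mid Y_s)$ and $I(X_\lambda;Y_s\mid V)$ are bounded. Hence
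$$s-D_\lambda(s)=I(X_\lambda;Y_s)+O(1)=H(\lfloor e^sX_\lambda\rfloor)+O(1).\tag{1}$$
With $\tau=\log\beta$, self-similarity gives
$$I(\epsilon_0,\dots,\epsilon_{b-1};Y_s)=b\tau-D_\lambda(s)+D_\lambda(s-b\tau)\le b\tau .\tag{2}$$
Define the *deficit at scale $e^{-s}$* by
$$\delta_\lambda(s)=1-\frac{I(\epsilon_0;Y_s)}{\tau}=\frac{D_\lambda(s)-D_\lambda(s-\tau)}{\tau}\in[0,1].$$
It is continuous in $\lambda$, and it is nonincreasing in $s$ by data processing. Comparing a monotone sum with its integral gives
$$D_\lambda(s)=\int_0^s\delta_\lambda(t)\,dt+O(1)\qquad(s\ge0).\tag{3}$$

By (1), (3) and the exact dimensionality of $\nu_\lambda$ [5], $\delta_\lambda(s)$ decreases to $\kappa(\beta)$. Thus $\kappa$ is upper semicontinuous and its maximum on $B$ is attained. Dini's theorem, applied to $\max(\delta_\lambda(s),\kappa_B)$, gives
$$\kappa(\beta)s-C\le D_{1/\beta}(s)\le(\kappa_B+o(1))s\quad\text{uniformly on }B.\tag{4}$$

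The Appendix shows that
$$\log A_N(\beta)=D_{1/\beta}(N\log\beta)+O(1).\tag{5}$$
Theorems 1 and 2 then rest on the following estimate.

**Theorem 3.** Let $J\subset(1/2,1)$ be a compact interval and $\delta_0>0$. As $s\to\infty$, the set $\{\lambda\in J:\delta_\lambda(s)\ge\delta_0\}$ can be covered by $e^{o(s)}$ intervals of length $e^{-s}$.

The transversality method [2, 6] shows that $\|h_\lambda\|_2^2$ is locally integrable in $\lambda$, which gives the range $q\le1$ of Theorem 2. Benjamini and Solomyak [7] applied that method to finite convolutions. The Sobolev estimates of Peres and Schlag [8] give a saving of $r^\gamma$ at scale $r$, with $\gamma<\log2/\log\beta-1$. This is below $0.14$ at the tribonacci number, whereas the sharp threshold needs $r^{1-o(1)}$.

Much more is known about the limit measures. Dimension drop occurs only on a set of packing dimension zero [9], and only at algebraic parameters [10]. Singularity occurs only on a set of Hausdorff dimension zero [11]. Recent work proves absolute continuity at rational parameters [12] and singularity at some non-Pisot parameters [13]. These results do not measure the set of parameters that are deficient at a prescribed scale.

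The closest idea to ours is due to Wu [14]. He compares two nearby parameters in a transversal family and shows that perturbing a parameter with dimension drop raises the dimension. His argument fixes that parameter and uses its uniform entropy dimension, in the sense of Hochman [9]. A quantitative projection theorem of Orponen [15] assumes Ahlfors regularity instead. Neither property is available when the parameter moves with the scale, and Lemma 9 below replaces them. Passing from approximate translation invariance to full local entropy follows the philosophy of [9], although we do not use the inverse theorem.

## 3 Crossings

We first show that curves $\lambda\mapsto X_\lambda$ that nearly meet often have different slopes. Primes denote derivatives in $\lambda$.

We use the following theorem of Solomyak and Peres–Solomyak [2, 6], in the form stated in [10]. There is $c_0>0$ such that, for every series $g(x)=1+\sum_{k\ge1}a_kx^k$ with $a_k\in\{-1,0,1\}$,
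$$g(x)<c_0\ \Longrightarrow\ g'(x)<-c_0\qquad(0\le x\le2^{-2/3}).$$
The same holds on $[0,2^{-1/2}]$ if $a_k=0$ for all $k\equiv1\pmod3$, or if $a_k=0$ for all $k\equiv2\pmod 3$.

**Lemma 4.** Every $\lambda_0\in(1/2,1)$ has a neighborhood $J=[\lambda_-,\lambda_+]\subset(1/2,1)$ and a periodic set $S\subset\mathbb Z_{\ge0}$ of density $\sigma$ with the following properties. First, $2^\sigma\lambda_->1$. Second, if $P=\pm x^kG(x)$, with $G(0)=1$, is a $\{-1,0,1\}$ series supported on $S$, then on $J$
$$|G|+|G'|\ge c,\qquad |P|+|P'|\ge c\lambda^k/(k+1).\tag{6}$$

*Proof.* Choose $p$ with $\lambda_0^p\in(1/2,2^{-1/2}]$. If $\lambda_0^p\le2^{-2/3}$, take $S=p\mathbb Z_{\ge0}$. Otherwise take $S=\{pj:j\not\equiv2\bmod3\}$. In both cases $2^\sigma\lambda_0>1$.

The quoted theorem gives the first inequality in (6) at $\lambda_0$. It persists nearby because $G'$ and $G''$ are uniformly bounded. The second follows by differentiating $G=\pm x^{-k}P$. ∎

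Every compact parameter interval is covered by the interiors of finitely many such $J$. We fix one of them until the end of the proof of Theorem 3.

**Lemma 5.** Fix $C_0$, and let $\lambda\in J$ and $b\ge2$. At most $Cb^C2^{(1-\sigma)b}$ words of length $b$ have value and derivative within $C_0b\lambda^b$ of two prescribed numbers. Here $C$ may depend on $C_0$.

*Proof.* Suppose that two such words agree off $S$ and first differ at position $k$. By (6), $c\lambda^k/b\le4C_0b\lambda^b$, so $k\ge b-C\log b$. A word is therefore determined by its digits off $S$ and its last $C\log b$ digits. ∎

This already describes the crossing histogram of [1]. Let $X^*_\lambda$ be an independent copy of $X_\lambda$, and put $Q_\lambda(r)=\mathbb P(|X_\lambda-X_\lambda^*|\le r)$.

**Proposition 6.** For $\beta\in B$ and $C\beta^{-N}\le r\le c$, the number of triples $(n,m,\tilde\beta)$ with $n\ne m$, $|\tilde\beta-\beta|\le r$ and $\pi^n_{\tilde\beta}=\pi^m_{\tilde\beta}$ lies between $c4^NQ_\lambda(r)$ and $C4^NQ_\lambda(r)$.

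*Proof.* Put $\Xi=X_\lambda-X_\lambda^*$. Cauchy–Schwarz on a grid of mesh $r$ gives
$$\sup_y\mathbb P(|\Xi-y|\le tr)\le CtQ_\lambda(r)\qquad(t\ge1).\tag{7}$$
A nearby root of the truncation of $\Xi$ to $N$ terms forces $|\Xi|\le Cr$. By Jensen's formula, a nonzero $\{-1,0,1\}$ polynomial has boundedly many roots in a compact subset of $(0,1)$. This proves the upper bound.

For the lower bound, let $r\le\lambda^b$ and condition on both prefixes of length $b$. Lemma 5 and (7) give
$$\mathbb P(|\Xi|\le r,\ |\Xi'|\le\lambda^b)\le Cb^C(2^\sigma\lambda)^{-b}Q_\lambda(r).$$
Fix $b$ so large that the right side is at most $Q_\lambda(r)/2$. With probability at least $Q_\lambda(r)/2$, we then have $|\Xi|\le r$ and $|\Xi'|>\lambda^b$. Since second derivatives are bounded, the truncation has a root within $C(r+\lambda^N)$ of $\lambda$. Replace $r$ by a small multiple of itself and use (7). ∎

The ratio $Q_\lambda(r)/r$ is bounded exactly when $\nu_\lambda$ has an $L^2$ density. So, at these resolutions, the unbounded peaks of the normalized histogram occur exactly at the parameters with no $L^2$ density.

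For the order dynamics we need a conditional version of this separation of slopes.

**Lemma 7.** There are $c_1>0$ and $s_0$ such that the following holds for $\lambda\in J$ and $s\ge s_0$. If two digit sequences $\epsilon,\epsilon^*$ are drawn independently from the conditional law given $Y_s$, their sums $X,X^*$ satisfy
$$\mathbb P\big(|X'-(X^*)'|\ge c_1\big)\ge c_1 .$$

*Proof.* Let $u$ be the first $b$ digits of $\epsilon$. Let $E$ be the event that $|X-X^*|\le\lambda^b$ and $|X'-(X^*)'|\le\lambda^b$. By (2), conditional independence and Lemma 5,
$$b\log(2\lambda)\le H(u\mid Y_s)\le H(u\mid\epsilon^*)\le(1-\sigma)b\log2+O(\log b)+\mathbb P(E^c)\,b\log2 .$$
Since $2^\sigma\lambda_->1$, a large fixed $b$ gives $\mathbb P(E^c)\ge c$.

Both $Y_s-X$ and $Y_s-X^*$ are centered with variance $e^{-2s}$. Hence $\mathbb P(|X-X^*|>\lambda^b)\le4e^{-2s}\lambda^{-2b}$, which tends to zero uniformly on $J$. ∎

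The last lemma of this section is an estimate of the type proved in [8]. We include a proof because we need it on all of $(1/2,1)$.

**Lemma 8.** For every compact $J_0\subset\operatorname{int}J$ there is $\gamma\in(0,1)$ such that
$$\int_{J_0}\int_{|\xi|\ge R}|\widehat\nu_\lambda(\xi)|^2\,d\xi\,d\lambda\le CR^{-\gamma}\qquad(R\ge1).$$

*Proof.* Choose nonnegative functions $\chi\in C_c^\infty(\operatorname{int}J)$ and $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$, equal to $1$ on $J_0$ and on $\{1\le|\xi|\le2\}$ respectively. Then $\int\psi(\xi)e^{i\xi x}d\xi=\Psi'(x)$ for a Schwartz function $\Psi$.

Put $P(x)=\sum_{k\in S}(\epsilon_k-\epsilon_k^*)x^k$, with independent sequences $\epsilon,\epsilon^*$. Then $|\widehat\nu_\lambda(\xi)|^2\le\mathbb Ee^{i\xi P(\lambda)}$. The band $R\le|\xi|\le2R$ thus contributes at most $\mathbb E|\mathcal A(P)|$, where
$$\mathcal A(P)=\int\chi\, R\,\Psi'(RP)\,d\lambda .$$

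Write $P=\pm x^kG$. For a small constant $a$, take a smooth cutoff $\omega$ that equals $1$ where $|G|\le a/(k+1)$, vanishes where $|G|\ge2a/(k+1)$, and satisfies $|\omega'|\le C(k+1)$. Since $|\Psi'(x)|\le Cx^{-2}$, the part of $\mathcal A(P)$ weighted by $1-\omega$ is at most $C(k+1)^2\lambda_-^{-2k}/R$.

On the support of $\omega$, (6) gives $|P'|\ge c\lambda^k$. It also gives $|\{\lambda\in J:|G|\le t\}|\le Ct$. Integration by parts bounds the remaining part by
$$\int\big|\Psi(RP)(\chi\omega/P')'\big|\,d\lambda\le C(k+1)^2\lambda_-^{-k}\int_J\frac{d\lambda}{(1+R\lambda_-^k|G|)^2}\le\frac{C(k+1)^2\lambda_-^{-2k}}R .$$

Interpolating with $|\mathcal A(P)|\le CR$ gives $|\mathcal A(P)|\le C(k+1)^2\lambda_-^{-(1+\gamma)k}R^{-\gamma}$. The lowest degree of $P$ is $k$ with probability at most $C2^{-\sigma k}$. Choose $\gamma$ with $2^\sigma\lambda_-^{1+\gamma}>1$, and sum over $k$ and over dyadic bands. ∎

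## 4 Order dynamics

The deficit $\delta_\lambda(s)$ is an average over points. In principle it could be carried by points at which no transversal crossings occur. We rule this out at most scales with a variance bound. Put
$$\Phi_\lambda(s)=\sum_{k\ge0}\Big(\sqrt2-\mathbb E\sum_{a=0,1}\sqrt{\mathbb P(\epsilon_k=a\mid Y_s)}\Big).$$
By concavity, $\Phi_\lambda$ is nonnegative and nondecreasing. Squared Hellinger distance is bounded by relative entropy, so its $k$-th term is at most $I(\epsilon_k;Y_s)$. The digits are independent, and hence
$$\Phi_\lambda(s)\le I(X_\lambda;Y_s)\le s+C\qquad(s\ge0).\tag{8}$$

**Lemma 9.** For $s<t$, obtain $Y_s$ from $Y_t$ by adding independent Gaussian noise. Then
$$\operatorname{Var}\log\frac{f_t(Y_t)}{f_s(Y_s)}\le4+8\big(\Phi_\lambda(t)-\Phi_\lambda(s)\big),\qquad \operatorname{Var}\log f_t(Y_t)\le1+8\Phi_\lambda(t).$$

*Proof.* Let $F=\log f_t(Y_t)-\log f_s(Y_s)$. The Efron–Stein inequality [16] states that $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$ whenever $F_i$ does not depend on the $i$-th independent coordinate. Our coordinates are the digits, together with one coordinate holding both noises.

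Since $e^{-t}(f_t'/f_t)(Y_t)=-\mathbb E[Z\mid Y_t]$, the Gaussian Poincaré inequality gives $\mathbb E\operatorname{Var}(\log f_t(Y_t)\mid\epsilon)\le1$. The same holds at scale $s$. So the noise coordinate contributes at most $4$.

For digit $k$, let $p_a$ and $\bar p_a$ be the conditional probabilities of $\epsilon_k=a$ given $Y_t$ and given $Y_s$. Let $f_t^{(k)}$ be the density of $Y_t-\epsilon_k\lambda^k$. Bayes' formula gives
$$\log f_t(Y_t)=\log f_t^{(k)}(Y_t-\epsilon_k\lambda^k)-\log(2p_{\epsilon_k}).$$
The first term on the right does not depend on $\epsilon_k$, and the same decomposition holds at scale $s$. So digit $k$ contributes at most $\mathbb E\sum_ap_a\log^2(p_a/\bar p_a)$.

For $p,\bar p\in(0,1]$ we have
$$p\log^2(p/\bar p)\le4(\sqrt p-\sqrt{\bar p})^2/\sqrt{\bar p}.$$
To check this, put $x=\sqrt{p/\bar p}$. For $x\le1$ use $x|\log x|\le1-x$. For $x\ge1$ use $\sqrt{\bar p}\le1/x$ and $\sqrt x\log x\le x-1$.

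Since $\mathbb E[p_a\mid Y_s]=\bar p_a$, the contribution of digit $k$ is at most $8\,\mathbb E\sum_a(\sqrt{\bar p_a}-\sqrt{p_a})$. Summing over $k$ proves the first bound. The same argument with $\bar p_a=1/2$ proves the second. ∎

Fix positive integers $m,L,T$ and a number $\eta>0$. Let $w$ be the first $L$ digits. Call an integer $n$ *quiet for $\lambda$* if
$$\Phi_\lambda(n)-\Phi_\lambda(n-m)\le m^{3/2},\qquad I(w;Y_n)-I(w;Y_{n-T})\le\eta .\tag{9}$$
The next lemma says that two deficient parameters cannot separate at a scale that is quiet for both.

**Lemma 10.** Let $\delta_0>0$. For every sufficiently large $m$ there are $L,T,\eta,n_0$ with the following property. If $n\ge n_0$ is quiet for both $\lambda,\tilde\lambda\in J$, and $e^{-n}\le|\lambda-\tilde\lambda|<e^{1-n}$, then $\delta_\lambda(n)<\delta_0$.

*Proof.* Put $r=e^{-n}$ and $\rho=r\sqrt{e^{2T}-1}$. Let $\phi_\rho$ be the centered Gaussian density with standard deviation $\rho$. We repeatedly use $\|\phi_\rho(\cdot-u)-\phi_\rho\|_1\le|u|/\rho$. The constants $c,C$ in this proof do not depend on $m,L,T,\eta$.

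*Step 1: comparing the two parameters.* Let $f_w$ be the joint density of $(w,Y_n)$, and let $f=\sum_wf_w$. Define
$$\bar p_w=\frac{f_w*\phi_\rho}{f*\phi_\rho},\qquad\alpha_w=\bar p_w*\phi_\rho .$$
Then $\sum_w\alpha_w=1$, and each $\alpha_w$ is Lipschitz with constant $1/\rho$. Tildes denote the same objects for $\tilde\lambda$.

The quantity $I(w;Y_n)-I(w;Y_{n-T})$ is the relative entropy of the density $f_w(y)\phi_\rho(v-y)$ with respect to $\bar p_w(v)f(y)\phi_\rho(v-y)$. Integrating out $v$ and applying Pinsker's inequality, we obtain
$$\sum_w\|f_w-\alpha_wf\|_1\le\sqrt{2\eta},\qquad\sum_w\|\tilde f_w-\tilde\alpha_w\tilde f\|_1\le\sqrt{2\eta}.\tag{10}$$
Since $|X_\lambda-X_{\tilde\lambda}|\le Cr$,
$$\sum_w\|(\alpha_w-\tilde\alpha_w)\tilde f\|_1\le\sum_w\int|\bar p_w-\tilde{\bar p}_w|\,(\tilde f*\phi_\rho)\le2\sum_w\|(f_w-\tilde f_w)*\phi_\rho\|_1\le Ce^{-T}.\tag{11}$$

Put $z_w=\sum_{k<L}w_k(\tilde\lambda^k-\lambda^k)$. Then $|z_w|\le Cr$ and $|X_{\tilde\lambda}-X_\lambda-z_w|\le CrL\lambda_+^L$. Hence
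$$\sum_w\|\tilde f_w-f_w(\cdot-z_w)\|_1\le CL\lambda_+^L .\tag{12}$$
Combine (10)–(12), and use the Lipschitz bound to replace $\alpha_w(y-z_w)$ by $\alpha_w(y)$. With $\theta=\sqrt\eta+L\lambda_+^L+4^Le^{-T}$, this gives
$$\sum_w\int\alpha_w(y)\,|\tilde f(y)-f(y-z_w)|\,dy\le C\theta .\tag{13}$$

*Step 2: translation invariance.* For two words $w,w^*$, put $\zeta=z_w-z_{w^*}$. The triangle inequality eliminates $\tilde f$ from (13):
$$\sum_{w,w^*}\int\alpha_w\alpha_{w^*}\,|f(y-z_w)-f(y-z_{w^*})|\,dy\le C\theta .$$
Let $M=\lfloor e^m\rfloor$. For $0\le j<M$, translate the variable by $z_w+j\zeta$. Each of the $4^L$ weights $\alpha_w\alpha_{w^*}$ changes by at most $CMe^{-T}$. Telescoping in $j$, we get
$$\sum_{w,w^*}\int\alpha_w\alpha_{w^*}\,|f(y+j\zeta)-f(y)|\,dy\le CM^2\theta\qquad(0\le j\le M).$$
Let $\mathbb Q$ be the law of $(w,w^*,y)$ with density $\alpha_w\alpha_{w^*}f$. By Markov's inequality, outside an event of $\mathbb Q$-probability $CM^3\theta$,
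$$f(y+j\zeta)\ge f(y)/2\qquad(0\le j\le M).\tag{14}$$

By (10), $\mathbb Q$ is within $C\sqrt\eta$ in total variation of the law of $Y_n$ and the two prefixes in Lemma 7. For those samples,
$$\zeta/(\tilde\lambda-\lambda)=X'-(X^*)'+O(L\lambda_+^L+r).$$
Given $m$, choose $L$ large, then $T$ large, $\eta$ small, and $n_0\ge m$ large. With $\mathbb Q$-probability at least $c_1/2$, both (14) and $c_1r/2\le|\zeta|\le Cr$ then hold.

The $y$-marginal of $\mathbb Q$ is $f$. So there is a set $U$ with $\mathbb P(Y_n\in U)\ge c_1/2$ such that every $y\in U$ admits such a $\zeta$.

*Step 3: the deficit is small.* The function $\log f(y)+y^2/(2r^2)$ is convex, so
$$f(y+u)+f(y-u)\ge2e^{-u^2/(2r^2)}f(y).$$
Let $y\in U$. The open intervals of radius $c_1r/4$ about the points $y+j\zeta$ are disjoint, and each has $f$-mass at least $crf(y)$. The mass within distance $Ce^mr$ of $y$ is therefore at least $ce^mrf(y)$.

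We have $f_{n-m}=f*\phi_{\rho_1}$, where $\rho_1=r\sqrt{e^{2m}-1}$. It follows that $f_{n-m}(v)\ge cf(y)$ whenever $y\in U$ and $|v-y|\le\rho_1$. The event $|Y_{n-m}-Y_n|\le\rho_1$ is independent of $Y_n$ and has probability greater than $1/2$. Hence $F=\log f_n(Y_n)-\log f_{n-m}(Y_{n-m})$ satisfies
$$\mathbb P(F\le C)\ge c_1/4 .\tag{15}$$

Suppose that $\delta_\lambda(n)\ge\delta_0$. Monotonicity and (3) give $\mathbb EF\ge\delta_0m-C$. Lemma 9 and (9) give $\operatorname{Var}F\le4+8m^{3/2}$. By Chebyshev's inequality, the left side of (15) is $O(\delta_0^{-2}m^{-1/2})$. This is a contradiction for large $m$. ∎

**Proof of Theorem 3.** We may assume that $J$ is as in Lemma 4 and, by monotonicity, that $s$ is an integer. Fix a large $m$ and the corresponding constants of Lemma 10.

Let $\mathcal N_\lambda$ consist of those $n\in\{1,\dots,s\}$ that are less than $n_0$ or are not quiet for $\lambda$. By (8) and telescoping, the first condition in (9) fails at most $(s+C)/\sqrt m$ times. Since $I(w;Y_n)$ is nondecreasing and at most $L\log2$, the second fails at most $TL/\eta$ times. So for large $s$, uniformly in $\lambda$,
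$$|\mathcal N_\lambda|\le\varepsilon s,\qquad\varepsilon=2/\sqrt m .$$

Divide the parameters with $\delta_\lambda(s)\ge\delta_0$ into classes according to $\mathcal N_\lambda$. All of them satisfy $\delta_\lambda(n)\ge\delta_0$ for $n\le s$. By Lemma 10, no two parameters in the class of $\mathcal N$ have distance in $[e^{-n},e^{1-n})$ with $n\in\{1,\dots,s\}\setminus\mathcal N$.

Now refine a class successively, for $n=1,\dots,s$, into pieces whose internal distances are less than $e^{-n}$. If $n\notin\mathcal N$, no splitting is needed. If $n\in\mathcal N$, split each piece into at most three. The total number of pieces over all classes is at most
$$\sum_{j\le\varepsilon s}\binom sj3^j\le(3e/\varepsilon)^{\varepsilon s}.$$
Since $m$ can be arbitrarily large, the covering number is $e^{o(s)}$. ∎

We now pass from one scale to all scales.

**Proposition 11.** If $q>0$ and $q\kappa_B<1$, then as $a\to\infty$,
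$$|\{\beta\in B:D_{1/\beta}(\infty)>a\}|\le e^{-qa+o(a)}.$$

*Proof.* We first show that, for $s\ge0$,
$$\int_{|\xi|\ge e^s}|\widehat\nu_\lambda|^2\le1\quad\Longrightarrow\quad D_\lambda(\infty)\le D_\lambda(2s)+C .\tag{16}$$
For $t\ge2s$, Plancherel's theorem and the hypothesis give $\|f_t-f_{2s}\|_2\le1$. The function $\Theta(x)=x\log(1+x)$ is convex, with $0\le\Theta'(x)\le2\sqrt x$. Therefore
$$\int\Theta(f_t)-\int\Theta(f_{2s})\le2\int\sqrt{f_t}\,|f_t-f_{2s}|\le2 .$$
Also $0\le\Theta(x)-x\log x\le\sqrt x$, and $\int\sqrt{f_{2s}}\le C$ because $f_{2s}$ has bounded second moment. This proves (16).

Take $\gamma$ from Lemma 8, valid on all of $B$ by a finite covering. Choose $\delta_0>0$ with $q\kappa_B+2q\delta_0/\gamma<1$. Put $s_1=qa$ and $s_2=qa/\gamma$.

By Theorem 3, the set where $\delta_\lambda(s_1)\ge\delta_0$ has measure at most $e^{-qa+o(a)}$. By Lemma 8, the hypothesis of (16) fails at $s_2$ on a set of measure at most $Ce^{-qa}$. Outside these two sets, (3), (4) and (16) give
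$$D_\lambda(\infty)\le(\kappa_B+o(1))s_1+2\delta_0s_2+C<a$$
for all large $a$. ∎

**Proof of Theorems 1(b), 1(c) and 2.** By (5), $\sup_NA_N(\beta)$ is comparable to $e^{D_{1/\beta}(\infty)}$. Proposition 11 therefore gives the upper bounds in (b). It also gives finiteness of the moments in (c) and in Theorem 2 when $q\kappa_B<1$.

For the lower bounds, fix $\beta_0\in B$. If $|\beta-\beta_0|\le e^{-s}$, then $|X_{1/\beta}-X_{1/\beta_0}|\le Ce^{-s}$. So (1) and (4) give $D_{1/\beta}(s)\ge\kappa(\beta_0)s-C$. By monotonicity and (5),
$$A_N(\beta)\ge c\max\big(|\beta-\beta_0|,\beta^{-N}\big)^{-\kappa(\beta_0)}.\tag{17}$$
Choose $\beta_0$ with $\kappa(\beta_0)=\kappa_B$. Then (17) gives the lower bound in (b). It also gives divergence in (c) and in Theorem 2 whenever $q\kappa_B\ge1$, including the case of equality.

It remains to compute the limit in (c). Integrate (17) over $|\beta-\beta_0|\le\beta_0^{-N}$, and use also $A_N\ge c$. This shows that the lower limit is at least $(q\kappa(\beta_0)-1)_+\log\beta_0$ for every $\beta_0\in B$.

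For the upper limit, take a closed subinterval $B_1$ with right endpoint $\beta_1$. If $q\kappa_{B_1}<1$, its contribution is bounded. Otherwise, for $0<q_1<1/\kappa_{B_1}$, (4) and (5) give
$$\int_{B_1}A_N^q\le\Big(\sup_{B_1}A_N\Big)^{q-q_1}\int_{B_1}A_N^{q_1}\le\beta_1^{\,N(q-q_1)\kappa_{B_1}+o(N)} .$$
Let $q_1\uparrow1/\kappa_{B_1}$, and then partition $B$ into arbitrarily short intervals $B_1$. ∎

The argument depends on the monotonicity of $\delta_\lambda(s)$, which comes from Shannon entropy. By Proposition 6, the corresponding problem for the moments of the crossing histogram concerns $\|h_\lambda\|_2^2$. We have not determined the critical exponent for that problem.

## Appendix: Lyapunov exponents

Here we prove (5) and Theorem 1(a). Put $r=\lambda^N$ and $s=N\log\beta$. A random pair with carry $\ell$ is $(u01^\ell,u10^\ell)$, where $u$ is uniform of length $N-\ell-1$. Let $x$ be the value of $u$, and let $\mu$ be the law of $x$.

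The number $\Gamma_n$ counts the words whose values lie between the two values of the pair, with the lower endpoint included. Since $K_\ell$ does not vanish on $B$, this interval has length between $cr$ and $Cr$. Hence
$$2^{N-\ell-1}\mu([x,x+cr))\le\Gamma_n\le2^N\mu([x-Cr,x+Cr]).$$
For the lower bound, we count only words with the same suffix as the lower word of the pair.

Let $\mathsf m$ be the $\mu$-mass of the cell containing $x$ in a grid of mesh $cr$. Within any cell, the points whose closed right-hand part carries at most a fraction $t$ of the cell's mass themselves carry at most that fraction. Thus
$$\mathbb P\big(\mu([x,x+cr))\le t\,\mathsf m\big)\le t .$$
Summing over cells also gives $\mathbb E[\mu([x-Cr,x+Cr])/\mathsf m]\le C$. Together these yield
$$\mathbb E\big|\log\Gamma_n-\log(2^N\mathsf m)\big|\le C .\tag{18}$$

Extend $u$ to an infinite random sequence and form $Y_s$. Every sequence whose prefix has value in the cell of $x$ has its sum within $(C+|Z|)r$ of $Y_s$. Therefore
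$$\log\big(rf_s(Y_s)\big)-\log\mathsf m\ge-C-Z^2 .$$
By (1), the left side has mean $O(1)$. Its negative part has bounded mean, so it is bounded in $L^1$. Combining this with (18), we obtain
$$\mathbb E\big|\log\Gamma_n-N\log(2/\beta)-\log f_s(Y_s)\big|\le C .$$
Taking means proves (5). Lemma 9 and (8) give $\operatorname{Var}\log f_s(Y_s)\le CN$, which proves the concentration bound in Theorem 1(a). Its other two assertions follow from (3) and (5). ∎

For a typical adjacent pair and any $\beta$ with $K_\ell(\beta)\neq0$, the exponent of separation is therefore
$$\lim_{N\to\infty}\frac1N\log\Gamma_n=\log2-\dim\nu_{1/\beta}\,\log\beta ,$$
where the limit is in probability. It does not depend on the carry. The slopes in [1] are fitted at finitely many values of $\beta$ in $[1.1,1.4]$, where no $K_\ell$ vanishes. After division by $N$ they thus concentrate at a single value, so the three clusters reported there do not persist at leading order.
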